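\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Bext}{\operatorname{Bext}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\boldt}{\mathbf{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title[$B_1$-groups without squares]{All $B_1$-groups can be $B_2$-groups,
even when $\Bext^2(G,T)$ is nontrivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20K20, 20K40; Secondary 03E35, 03E55, 03E75}
\keywords{Butler groups, balanced extensions, stationary reflection,
coherent families}

\begin{abstract}
We prove that GCH and stationary reflection imply that every $B_1$-group, of
any cardinality, is a $B_2$-group. From a supercompact cardinal we obtain a
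model of GCH in which the two classes coincide although $\Bext^2(G,T)\ne0$ for
some torsion-free $G$ and torsion $T$. In the other direction, we derive a
$B_1$-group which is not a $B_2$-group from the inequality
$2^{\pp}<2^{2^{\aleph_0}}$, and also from the Open Coloring Axiom. In
particular, if $2^{\aleph_0}<2^{\aleph_1}<2^{\aleph_2}$, then the two classes
coincide in cardinality $\aleph_2$ if and only if CH holds.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, ``group'' means abelian group. A torsion-free group $G$ is a
\emph{$B_1$-group} if $\Bext^1(G,T)=0$ for every torsion group $T$. This says
that an exact sequence $0\to T\to E\to G\to0$ splits whenever every
homomorphism from a torsion-free group of rank 1 into $G$ lifts to $E$. It is a
\emph{$B_2$-group} if it is the union of a continuous chain of pure subgroups
$G_\alpha$ with $G_0=0$ and $G_{\alpha+1}=G_\alpha+B_\alpha$, where $B_\alpha$
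is a Butler group of finite rank. Every $B_2$-group is a $B_1$-group \cite{BS}.
Magidor and Shelah \cite{MS} place the following problems at the center of the
theory.
\begin{enumerate}
\item Is every $B_1$-group a $B_2$-group?
\item Is $\Bext^2(G,T)$ zero whenever $G$ is torsion-free and $T$ is torsion?
\item Do balanced subgroups inherit the property of being a $B_2$-group?
\end{enumerate}

Problem 1 has a positive solution in ZFC for groups of cardinality at most
$\aleph_1$, and under CH all three have positive solutions up to cardinality
$\aleph_\omega$ \cite{AH,DHR}. Fuchs and Magidor \cite{FM} removed the bound on
the cardinality by assuming GCH together with $\square_\mu$ for the singular
$\mu$ of cofinality $\omega$. Problem 2 has a negative solution when CH fails
\cite{DT}. In \cite{MS} a supercompact cardinal is used to make the solutions
of Problems 2 and 3 negative in a model of GCH, and Problem 1 is left open.
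Later Shelah and Str\"ungmann \cite{SS} found a $B_1$-group which is not a
$B_2$-group after adding at least $\aleph_4$ Cohen reals to a model of GCH.

To our knowledge, then, Problem 1 has been solved positively for all groups
only under hypotheses which also solve Problem 2, and negatively only in one
kind of forcing extension. We go beyond this on both sides. Our main result is
that squares can be replaced by stationary reflection, which contradicts them.
It follows that Problem 1 can have a positive solution while the other two
have negative ones. We also show that, under a mild assumption on cardinal
arithmetic, the failure of CH already produces a counterexample to Problem 1.

Forcing is confined to Section 2. Sections 3 and 4 are independent of it and
of each other, and need only stationary sets and elementary submodels. The
reflection principle we use comes from \cite{FMS}. We denote it by RP.

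\medskip
{\em For every regular $\theta\ge\aleph_2$ and every stationary set
$\mathcal S$ of countable subsets of $H(\theta)$, there is a continuous
increasing chain $\langle N_\alpha\mid\alpha<\omega_1\rangle$ of countable
elementary submodels of $H(\theta)$ such that $N_\alpha\in N_{\alpha+1}$ for
all $\alpha$, and $\{\alpha\mid N_\alpha\in\mathcal S\}$ is stationary in
$\omega_1$.}
\medskip

It holds after a supercompact cardinal is Levy collapsed to $\aleph_2$
\cite{FMS}. We need a variant of this fact, which involves the following notion
of Fuchs, in the form given in \cite{MS}. Here $\boldt(x)$ is the type of $x$.

\begin{definition}
A pure subgroup $K$ of a torsion-free group $G$ is \emph{$\aleph_0$-prebalanced}
if each $y\in G\setminus K$ has a sequence $k_0,k_1,\ldots\in K$ with this
property: for every $k\in K$ there are $n\ge0$ and $l\ge1$ with
$$\boldt(y-k)\le\boldt(ly-k_0)\cup\dots\cup\boldt(ly-k_n).$$
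An \emph{$\aleph_0$-prebalanced chain} for $G$ is a continuous chain of such
subgroups from $0$ to $G$ whose factors have rank 1.
\end{definition}

\begin{theorem}\label{con}
If a supercompact cardinal is consistent, then there is a model of GCH and RP
in which some torsion-free group of cardinality $\aleph_{\omega+1}$ has no
$\aleph_0$-prebalanced chain.
\end{theorem}

We rely on three known results.

\begin{theorem}\label{known}
Assume CH and let $G$ be torsion-free.
\begin{enumerate}
\item[(a)] {\rm(Fuchs \cite{Fu}; see \cite[Theorem 2]{MS})} The following are
equivalent: $G$ has an $\aleph_0$-prebalanced chain; $\Bext^2(G,T)=0$ for all
torsion $T$; the kernel of a balanced-projective resolution of $G$ is a
$B_2$-group.
\item[(b)] {\rm(Dugas, Hill and Rangaswamy \cite{DHR})} If
$|G|\le\aleph_\omega$, then $\Bext^2(G,T)=0$ for all torsion $T$.
\item[(c)] {\rm(Rangaswamy \cite{Ra})} $G$ is a $B_2$-group if and only if
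$\Bext^1(G,T)=\Bext^2(G,T)=0$ for all torsion $T$.
\end{enumerate}
\end{theorem}

In Section 3 we prove the main theorem.

\begin{theorem}\label{main}
Assume RP.
\begin{enumerate}
\item[(a)] Every $B_1$-group is the union of a continuous chain of balanced
subgroups whose factors have cardinality at most $2^{\aleph_1}$.
\item[(b)] If moreover CH holds and $2^{\aleph_1}<\aleph_\omega$, in particular
if GCH holds, then every $B_1$-group is a $B_2$-group.
\end{enumerate}
\end{theorem}

The difficulty is that, when $\Bext^2$ does not vanish, a balanced extension of
$T$ by a subgroup of $G$ need not be induced by one of $T$ by $G$. The usual
induction on the cardinality then breaks down, since we cannot tell that the
subgroups and factors we meet are $B_1$-groups. We get around this by using
only certain special balanced extensions, which can always be carried over to a
larger group.

Theorems \ref{con}, \ref{known}(a) and \ref{main} give:

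\begin{cor}
If a supercompact cardinal is consistent, then there is a model of GCH in which
\begin{enumerate}
\item every $B_1$-group is a $B_2$-group;
\item $\Bext^2(G,T)\ne0$ for some torsion-free $G$ of cardinality
$\aleph_{\omega+1}$ and some torsion $T$;
\item some balanced subgroup of a completely decomposable group is not a
$B_2$-group.
\end{enumerate}
\end{cor}

Section 4 deals with the failure of CH. Recall that $\pp$ is the least size of
a family of subsets of $\omega$ such that no finitely many members cover a
cofinite set, but every infinite set has infinite intersection with some
member. OCA is Todorcevic's Open Coloring Axiom \cite{To}, a consequence of the
Proper Forcing Axiom.

\begin{theorem}\label{neg}
\begin{enumerate}
\item[(a)] If $\nu\le2^{\aleph_0}$ and $2^{\pp}<2^\nu$, then there is a
$B_1$-group of cardinality $\nu$ which is not a $B_2$-group.
\item[(b)] OCA implies that there is a $B_1$-group which is not a $B_2$-group.
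\end{enumerate}
\end{theorem}

Part (a) applies whenever $\pp=\aleph_1$ and $2^{\aleph_0}=2^{\aleph_1}$. This
covers the model of \cite{SS}, and also the usual Cohen, random, Sacks, Laver
and Miller models with continuum $\aleph_2$. In these last models the example
has the least possible cardinality, $\aleph_2$. Since $2^{\aleph_0}<2^{\aleph_1}$
implies $\pp=\aleph_1$, part (a) with $\nu=\aleph_2$ and Theorem \ref{known}
also give:

\begin{cor}
Assume $2^{\aleph_0}<2^{\aleph_1}<2^{\aleph_2}$. Then the following are
equivalent: CH; every $B_1$-group of cardinality $\aleph_2$ is a $B_2$-group;
every $B_1$-group of cardinality at most $\aleph_\omega$ is a $B_2$-group.
\end{cor}

Two questions are not settled here. We do not know whether GCH alone gives a
positive solution of Problem 1. In a model of GCH with a counterexample, both
RP and the square hypothesis of \cite{FM} would have to fail. Nor do we know
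whether the failure of CH alone gives a negative solution.

\section{The consistency of RP with $\Bext^2(G,T)\ne0$}
We prove Theorem \ref{con} by adding one more collapse to the model of
\cite{MS}. Let $V$ satisfy GCH and let $\kappa$ be supercompact in $V$. Magidor
and Shelah choose a suitable $\delta<\kappa$, pass to the extension $W$ of $V$
by $\Col(\omega,\delta)$, and then to the extension $V_1$ of $W$ by the Levy
collapse $\Col(\omega_2,{<}\kappa)$. They prove \cite[Theorem 1 and Claim 8]{MS}
that $V_1$ satisfies GCH and contains the following objects:
\begin{itemize}
\item a torsion-free group $G$ of cardinality $\aleph_{\omega+1}$;
\item a filtration $\langle G_\beta\mid\beta<\aleph_{\omega+1}\rangle$ of $G$;
\item a stationary $S\subseteq\aleph_{\omega+1}$ such that $G_\beta$ is not
$\aleph_0$-prebalanced in $G$ for $\beta\in S$.
\end{itemize}
As noted in \cite[Section 3]{MS}, a group with such a filtration has no
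$\aleph_0$-prebalanced chain.

Let $V_2$ be the extension of $V_1$ by $\Col(\omega_1,\omega_2)$. This forcing
is $\sigma$-closed and has size $\aleph_2$ in $V_1$. Hence $V_2$ satisfies GCH,
has the same $\aleph_{\omega+1}$ as $V_1$, and $S$ is stationary in $V_2$. No
countable sequences are added, so the groups $G_\beta$, $\beta\in S$, still
fail to be $\aleph_0$-prebalanced. It remains to verify the next claim, for
which we use the argument of \cite{FMS}.

\begin{claim}
RP holds in $V_2$.
\end{claim}
\begin{proof}
The cardinal $\kappa$ is supercompact in $W$, and $V_2=W[K]$, where $K$ is
generic for the $\sigma$-closed, $\kappa$-c.c.\ forcing
$$\mathbb P=\Col(\omega_2,{<}\kappa)\times\Col(\omega_1,\omega_2)$$
of $W$. In $V_2$ we have $\kappa=\aleph_2$. Let $\theta\ge\kappa$ be regular,
$X=H(\theta)^{V_2}$, and let $\mathcal S\in V_2$ be a stationary set of
countable subsets of $X$. In $W$ take an elementary embedding $j:W\to M$ with
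critical point $\kappa$, such that $j(\kappa)>|X|$ and $M$ is closed under
sequences of length $|X|$. Then $j(\mathbb P)\cong\mathbb P\times\mathbb R$,
where $\mathbb R$ is the part of the Levy collapse on the interval
$[\kappa,j(\kappa))$. The forcing $\mathbb R$ is $\sigma$-closed in $W[K]$ and in
$M[K]$. If $L\subseteq\mathbb R$ is generic over $V_2$, then $j$ extends to
$j:V_2\to M^*=M[K][L]$. By the closure of $M$ we have $X,\mathcal S\in M[K]$ and
$j\restriction X\in M^*$.

In $M^*$ the set $X$ has cardinality $\aleph_1$. Since $\mathbb R$ is
$\sigma$-closed, $\mathcal S$ is still stationary there, and every countable
subset of $X$ is an element of $X$. So in $M^*$ we can write $X$ as the union
of a continuous chain $\langle N_\alpha\mid\alpha<\omega_1\rangle$ of countable
elementary submodels with $N_\alpha\in N_{\alpha+1}$. Then
$N_\alpha\in\mathcal S$ for stationarily many $\alpha$. As $N_\alpha$ is
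countable, $j(N_\alpha)=j[N_\alpha]$. Therefore
$\langle j(N_\alpha)\mid\alpha<\omega_1\rangle$ is, in $M^*$, a chain of the kind
required by RP for $j(\theta)$ and $j(\mathcal S)$. By elementarity there is such
a chain in $V_2$ for $\theta$ and $\mathcal S$.
\end{proof}

\section{Under RP a $B_1$-group has a balanced chain}
This section contains the proof of Theorem \ref{main}. Let $Q$ be the set of
prime powers $q>1$. ``Almost all'' means all but finitely many. For a subgroup
$H$ of a torsion-free group $G$ and $y\in G$ put
$$A(y,H)=\{q\in Q\mid y\in H+qG\}.$$
A pure subgroup $H$ is balanced if and only if for each $y\in G$ there is
$h\in H$ with $y-h\in qG$ for all $q\in A(y,H)$. Equivalently, $y-h$ has the same
characteristic as the coset $y+H$ has in $G/H$. We use three elementary facts.
\begin{enumerate}
\item[(i)] Being a balanced subgroup is transitive. So if each member of a
continuous chain is balanced in the next, then each member is balanced in the
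union.
\item[(ii)] If $H$ is balanced in $G$ and $K/H$ is balanced in $G/H$, then $K$ is
balanced in $G$.
\item[(iii)] If $H$ is pure in $G$ and $q\in Q$, then $H/qH\cong(H+qG)/qG$ is a
direct summand of $G/qG$. Indeed it is a free $\Z/q\Z$-module, and such modules
are injective.
\end{enumerate}

We now describe the special extensions. Let $d:[\omega_1]^2\to\omega$. Given
$q\in Q$ and a group $T_q$ with $qT_q=0$, let $T_q[d]$ be the group of all
sequences $\langle t^\alpha\mid\alpha<\omega_1\rangle$ in $T_q$ for which there is
$\alpha_0<\omega_1$ such that
$$t^\alpha=t^\beta\quad\text{whenever }\alpha_0\le\alpha<\beta<\omega_1
\text{ and }d(\alpha,\beta)<q.$$

\begin{definition}
A \emph{$d$-system} on a torsion-free group $G$ consists of groups $T_q$ with
$qT_q=0$ and homomorphisms $\sigma_q:G\to T_q[d]$, for $q\in Q$. We write
$\sigma_q^\alpha:G\to T_q$ for the $\alpha$-th coordinate of $\sigma_q$. A
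\emph{solution} of the system is a sequence of homomorphisms $\psi_q:G\to T_q$
such that, for every $x\in G$ and every sufficiently large $\alpha<\omega_1$,
$$\psi_q(x)=\sigma^\alpha_q(x)\quad\text{for almost all }q.$$
The group $G$ is \emph{$d$-tame} if every $d$-system on $G$ has a solution. It is
\emph{tame} if it is $d$-tame for every $d$.
\end{definition}

\begin{lemma}\label{b1tame}
Every $B_1$-group is tame.
\end{lemma}
\begin{proof}
Consider a $d$-system on the $B_1$-group $G$. Put $P=\prod_qT_q$ and
$T=\bigoplus_qT_q$, and let $\sigma^\alpha:G\to P$ have components
$\sigma_q^\alpha$. Since $Q$ is countable, each $x\in G$ has an ordinal
$\alpha(x)<\omega_1$ such that $\sigma^\alpha_q(x)=\sigma_q^\beta(x)$ whenever
$\alpha(x)\le\alpha<\beta$ and $q>d(\alpha,\beta)$. So the coset
$\sigma^\alpha(x)+T$ is the same for all $\alpha\ge\alpha(x)$. Call it $\phi(x)$.
Then $\phi:G\to P/T$ is a homomorphism, and
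$$E=\{(x,t)\in G\oplus P\mid\phi(x)=t+T\}$$
fits into an exact sequence $0\to T\to E\to G\to0$.

This sequence splits over every countable subgroup $R$ of $G$: use
$x\mapsto(x,\sigma^\alpha(x))$, where $\alpha\ge\alpha(x)$ for all $x\in R$. Hence
it is balanced. As $T$ is torsion, it splits. A splitting has the form
$x\mapsto(x,\psi(x))$, and the components of $\psi$ form a solution.
\end{proof}

\begin{lemma}\label{sub}
If $H$ is pure in $G$, then every $d$-system on $H$ extends to a $d$-system on
$G$. Hence pure subgroups of $d$-tame groups are $d$-tame.
\end{lemma}
\begin{proof}
The group $T_q[d]$ is annihilated by $q$, so $\sigma_q:H\to T_q[d]$ factors
through $H/qH$. By (iii) it extends to $G$. A solution of the extended system
restricts to a solution of the given one.
\end{proof}

The next proof follows the method devised by Eklof and Fuchs \cite{EF} for Baer
modules. The new point is that $d$-systems on the factors of a filtration can
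be added up with no hypothesis on the members of the filtration.

\begin{lemma}\label{quot}
Let $G$ be a $d$-tame group of regular uncountable cardinality $\lambda$. Suppose
$G$ is the union of a continuous increasing chain
$\langle G_\gamma\mid\gamma<\lambda\rangle$ of pure subgroups of cardinality less
than $\lambda$. Then there is a closed unbounded set of $\gamma<\lambda$ such that
$G_{\gamma'}/G_\gamma$ is $d$-tame for all $\gamma'>\gamma$.
\end{lemma}
\begin{proof}
Otherwise there is a stationary set of $\gamma$ for which we can pick
$f(\gamma)>\gamma$ with $G_{f(\gamma)}/G_\gamma$ not $d$-tame. Let $C$ be a closed
unbounded set of ordinals closed under $f$, and let $E$ be the intersection of
our stationary set with $C$. For $\gamma\in C$ write $\gamma^*$ for the next
element of $C$. By Lemma \ref{sub}, for $\gamma\in E$ the group
$G_{\gamma^*}/G_\gamma$ carries a $d$-system
$$\sigma_{\gamma,q}:G_{\gamma^*}/G_\gamma\to T_{\gamma,q}[d]\qquad(q\in Q)$$
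which has no solution.

Fix $q$, and let $\bar G_\gamma$ be the image of $G_\gamma$ in $G/qG$. By (iii)
choose $K_{\gamma,q}$ with $\bar G_{\gamma^*}=\bar G_\gamma\oplus K_{\gamma,q}$.
By continuity,
$$G/qG=\bar G_{\min C}\oplus\bigoplus_{\gamma\in C}K_{\gamma,q}.$$
The summand $K_{\gamma,q}$ is naturally isomorphic to
$G_{\gamma^*}/(G_\gamma+qG_{\gamma^*})$, so for $\gamma\in E$ the map
$\sigma_{\gamma,q}$ induces a map on it. Put
$T_q=\bigoplus_{\gamma\in E}T_{\gamma,q}$, and note that
$\bigoplus_{\gamma\in E}T_{\gamma,q}[d]\subseteq T_q[d]$. Let
$\sigma_q:G\to G/qG\to T_q[d]$ be given by $\sigma_{\gamma,q}$ on $K_{\gamma,q}$
for $\gamma\in E$, and by $0$ on the other summands. This defines a $d$-system on
$G$, and
\begin{equation}\label{comp}
\text{the $\gamma$-th component of $\sigma_q^\alpha(x)$ is
$\sigma^\alpha_{\gamma,q}(x+G_\gamma)$}\qquad(\gamma\in E,\ x\in G_{\gamma^*}).
\end{equation}

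Let $\langle\psi_q\rangle$ be a solution. Since $\lambda$ is regular and
uncountable, the ordinals $\gamma$ such that
$\psi_q(G_\gamma)\subseteq\bigoplus_{\xi\in E\cap\gamma}T_{\xi,q}$ for all $q$
contain a closed unbounded set. Take such a $\gamma$ in $E$. The $\gamma$-th
component of $\psi_q$ vanishes on $G_\gamma$, so it induces a homomorphism
$G_{\gamma^*}/G_\gamma\to T_{\gamma,q}$. By (\ref{comp}) these homomorphisms solve
the system $\langle\sigma_{\gamma,q}\rangle$, a contradiction.
\end{proof}

Tameness is much weaker than being a $B_1$-group, but it still excludes ladder
systems on $\omega_1$. To see this we build a coherent sequence in the manner of
Hausdorff's gap.

\begin{lemma}\label{ladder}
Let $G$ be tame, and let $\langle H_\alpha\mid\alpha<\omega_1\rangle$ be a
continuous increasing chain of countable pure subgroups of $G$. Let $E$ be the
set of limit ordinals $\delta<\omega_1$ for which some $y_\delta\in G$ satisfies
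$$A(y_\delta,H_\alpha)\ne A(y_\delta,H_\delta)\quad\text{for all }\alpha<\delta.$$
Then $E$ is not stationary.
\end{lemma}
\begin{proof}
Suppose that $E$ is stationary, and let $\delta\in E$. The sets
$A(y_\delta,H_\alpha)$, $\alpha<\delta$, increase to $A(y_\delta,H_\delta)$ and are
not eventually constant. So there are ordinals $\alpha_0<\alpha_1<\cdots$
cofinal in $\delta$ and elements
$$q_n\in A(y_\delta,H_{\alpha_{n+1}})\setminus A(y_\delta,H_{\alpha_n}).$$
The set $L_\delta=\{q_n\mid n<\omega\}$ is infinite. For $q=q_n$, the image of
$y_\delta$ in the $\Z/q\Z$-module $G/(H_{\alpha_n}+qG)$ is not zero. Hence there is
a homomorphism $\vartheta_{\delta,q}:G\to\Z/q\Z$ which vanishes on $H_{\alpha_n}$
but not at $y_\delta$. For $q\notin L_\delta$ put $\vartheta_{\delta,q}=0$. Then for
each $\alpha<\delta$, the map $\vartheta_{\delta,q}$ vanishes on $H_\alpha$ for
almost all $q$.

Let $T_q$ be the free $\Z/q\Z$-module on generators $e_\xi$, $\xi<\omega_1$. By
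recursion on $\beta<\omega_1$ we define homomorphisms $\sigma_q^\beta:G\to T_q$,
with values in the span of $\{e_\xi\mid\xi\le\beta\}$, such that:
\begin{enumerate}
\item[(A)] if $\alpha<\beta$, then $\sigma_q^\alpha$ and $\sigma_q^\beta$ agree on
$H_\alpha$ for almost all $q$;
\item[(B)] if $\beta\in E$, then the coefficient of $e_\beta$ in
$\sigma^\beta_q(x)$ is $\vartheta_{\beta,q}(x)$.
\end{enumerate}
Put $\sigma^0_q=0$ and $\sigma_q^{\beta+1}=\sigma_q^\beta$. For a limit $\beta$
choose $\beta_0<\beta_1<\cdots$ cofinal in $\beta$. By (A) there are integers
$0=m_0<m_1<\cdots$ such that $\sigma_q^{\beta_n}$ agrees with $\sigma_q^{\beta_i}$
on $H_{\beta_i}$ whenever $i<n$ and $q\ge m_n$. Let $\tau_q=\sigma_q^{\beta_n}$ for
$m_n\le q<m_{n+1}$. Then $\tau_q$ agrees with $\sigma_q^{\beta_i}$ on $H_{\beta_i}$
for all $q\ge m_i$. So for each $\alpha<\beta$ it agrees with $\sigma_q^\alpha$ on
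$H_\alpha$ for almost all $q$. Put
$$\sigma_q^\beta(x)=\tau_q(x)+\vartheta_{\beta,q}(x)e_\beta\ \text{ if }\beta\in E,
\qquad\sigma_q^\beta=\tau_q\ \text{ otherwise}.$$
Both (A) and (B) are preserved.

Let $d(\alpha,\beta)$ bound the exceptional $q$ in (A). The restrictions of the
maps $\sigma_q^\beta$ to the pure subgroup $H=\bigcup_\alpha H_\alpha$ form a
$d$-system on $H$. By Lemma \ref{sub} extend it to a $d$-system
$\langle\rho_q\rangle$ on $G$, and let $\langle\psi_q\rangle$ be a solution of the
latter. The $H_\alpha$ are countable and $E$ is stationary, so there is
$\delta\in E$ such that $\psi_q(H_\delta)$ lies in the span of
$\{e_\xi\mid\xi<\delta\}$ for every $q$.

Choose $\beta>\delta$ such that $\psi_q(y_\delta)=\rho_q^\beta(y_\delta)$ for almost
all $q$. Take $q\in L_\delta$ for which this equation holds and
$q>d(\delta,\beta)$. Pick $h\in H_\delta$ with $y_\delta-h\in qG$. As $qT_q=0$,
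$$\psi_q(h)=\psi_q(y_\delta)=\rho_q^\beta(y_\delta)=\rho_q^\beta(h)
=\sigma_q^\beta(h)=\sigma_q^\delta(h).$$
The coefficient of $e_\delta$ on the left is $0$. On the right it is
$\vartheta_{\delta,q}(h)=\vartheta_{\delta,q}(y_\delta)\ne0$. This is a
contradiction.
\end{proof}

The following lemma is the only place where RP is used.

\begin{lemma}\label{bal}
Assume RP. Let $G$ be tame, and let $\theta>|G|+2^{\aleph_0}$ be regular with
$G\in H(\theta)$. There is a function $F:H(\theta)^{<\omega}\to H(\theta)$ such
that $G\cap M$ is a balanced subgroup of $G$ whenever $M\subseteq H(\theta)$ is
closed under $F$ and contains all ordinals below $2^{\aleph_0}$.
\end{lemma}
\begin{proof}
If $G\in N\prec H(\theta)$, then $G\cap N$ is a pure subgroup of $G$. Let
$\mathcal S$ consist of the countable $N\prec H(\theta)$ with $G\in N$ for which
there is $y\in G$ such that
$$A(y,Z)\ne A(y,G\cap N)\quad
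\text{for every countable subgroup $Z$ of $G$ with }Z\in N.$$

Suppose that $\mathcal S$ is stationary, and let $\langle N_\alpha\rangle$ be given
by RP. After discarding an initial segment we have $G\in N_0$. Put
$H_\alpha=G\cap N_\alpha$, so that $H_\alpha\in N_{\alpha+1}$. Every limit $\delta$
with $N_\delta\in\mathcal S$ belongs to the set $E$ of Lemma \ref{ladder}, which
is impossible.

So $\mathcal S$ is not stationary. Hence there is $F$ such that every countable
nonempty set closed under $F$ is an elementary submodel of $H(\theta)$ which
contains $G$ and is not in $\mathcal S$. Let $M$ be as in the statement. It is a
directed union of such sets, so $G\in M\prec H(\theta)$.

Fix $y\in G$ and put $A=A(y,G\cap M)$. As $A$ is countable, there is a countable
$N\subseteq M$, closed under $F$, with $A(y,G\cap N)=A$. Since
$N\notin\mathcal S$, some countable subgroup $Z\in N$ satisfies $A(y,Z)=A$. For
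$q\in A$ choose $z_q\in Z$ with $y-z_q\in qG$. The set of partial functions from
$Q$ to $Z$ is an element of $M$ of cardinality $2^{\aleph_0}$, so it is a subset
of $M$. Thus $\langle z_q\mid q\in A\rangle\in M$. By elementarity there is
$h\in G\cap M$ with $h-z_q\in qG$ for all $q\in A$, since $y$ is such an element
of $G$. Then $y-h\in qG$ for all $q\in A$.
\end{proof}

For the rest of the section put $\nu=2^{\aleph_1}$. A \emph{good chain} for $G$ is
a continuous chain from $0$ to $G$ in which every member is balanced in the
next, and every factor has cardinality at most $\nu$.

At singular cardinals we use Shelah's singular compactness theorem in the
following form \cite[Theorem 7.29]{GT}. For a set $\mathcal C$ of modules, a
module is \emph{$\mathcal C$-filtered} if it is the union of a continuous chain of
submodules which starts at $0$ and whose factors are isomorphic to members of
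$\mathcal C$.

\medskip
{\em Let $\Lambda$ be a ring and $\mathcal C$ a set of $\Lambda$-modules, with
$\Lambda$ and all members of $\mathcal C$ of cardinality at most $\nu$. Let $X$ be
a module of singular cardinality $\lambda>\nu$. Suppose that for every regular
$\kappa$ with $\nu<\kappa<\lambda$ there is a family of $\mathcal C$-filtered
submodules of $X$ of cardinality less than $\kappa$ such that the family contains
$0$, is closed under unions of chains of length less than $\kappa$, and has a
member containing any given subset of $X$ of cardinality less than $\kappa$. Then
$X$ is $\mathcal C$-filtered.}

\begin{lemma}\label{sing}
Let $G$ be torsion-free of singular cardinality $\lambda>\nu$. If every pure
subgroup of $G$ of cardinality less than $\lambda$ has a good chain, then so does
$G$.
\end{lemma}
\begin{proof}
For a torsion-free group $K$ and a characteristic $\chi$, let $K(\chi)$ be the
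subgroup of elements of characteristic at least $\chi$. In particular $K(0)=K$.
Put $K^\flat=\bigoplus_\chi K(\chi)$. Let $\Lambda$ be the free ring on symbols
$\pi_\chi$ and $\iota_\chi$, so $|\Lambda|=2^{\aleph_0}$. We make $K^\flat$ a
$\Lambda$-module: $\pi_\chi$ is the projection onto the $\chi$-th summand, and
$\iota_\chi$ is this projection followed by the inclusion of $K(\chi)$ into the
$0$-th summand. Let $\mathcal C$ be a set of representatives of the modules
$K^\flat$ with $|K|\le\nu$.

\begin{claim}
A torsion-free group $H$ has a good chain if and only if $H^\flat$ is
$\mathcal C$-filtered.
\end{claim}
\begin{proof}
If $H_\alpha$ is pure in $H_{\alpha+1}$, then it is balanced exactly when
$H_{\alpha+1}(\chi)$ maps onto $(H_{\alpha+1}/H_\alpha)(\chi)$ for every $\chi$. In
that case $H_{\alpha+1}^\flat/H_\alpha^\flat\cong(H_{\alpha+1}/H_\alpha)^\flat$.
So a good chain yields a $\mathcal C$-filtration.

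Conversely, let $\langle X_\alpha\rangle$ be a $\mathcal C$-filtration of $H^\flat$.
Using $\pi_\chi$ and $\iota_\chi$ we see that
$X_\alpha=\bigoplus_\chi X_\alpha^\chi$ with
$X_\alpha^\chi\subseteq H(\chi)\cap X_\alpha^0$. Put $H_\alpha=X_\alpha^0$. If
$X_{\alpha+1}/X_\alpha\cong K^\flat$, then $H_{\alpha+1}/H_\alpha\cong K$. Hence the
factors are torsion-free of cardinality at most $\nu$, and every $H_\alpha$ is pure
in $H$.

Next, $X_\alpha^\chi=H_\alpha(\chi)$. If not, take
$x\in H_\alpha(\chi)\setminus X_\alpha^\chi$, and $\gamma\ge\alpha$ with
$x\in X^\chi_{\gamma+1}\setminus X_\gamma^\chi$. Then $x$ gives a nonzero element
of the $\chi$-th summand of $X_{\gamma+1}/X_\gamma$ which is annihilated by
$\iota_\chi$. Members of $\mathcal C$ have no such elements.

Finally, in a module $K^\flat$ the image of $\iota_\chi$ is the subgroup $K(\chi)$
of the $0$-th summand. Applied to $X_{\alpha+1}/X_\alpha$, this says that
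$H_{\alpha+1}(\chi)$ maps onto $(H_{\alpha+1}/H_\alpha)(\chi)$. So $H_\alpha$ is
balanced in $H_{\alpha+1}$.
\end{proof}

Now apply singular compactness to $X=G^\flat$. For each $\kappa$ use the family of
all $H^\flat$ with $H$ pure in $G$ and $|H|<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{b1tame} and (i) it is enough to show that every tame group $G$ has
a good chain. We argue by induction on $\lambda=|G|$. There is nothing to prove
if $\lambda\le\nu$. If $\lambda>\nu$ is singular, apply Lemmas \ref{sub} and
\ref{sing}.

Let $\lambda>\nu$ be regular, and take $F$ from Lemma \ref{bal}. Choose a
continuous increasing chain $\langle M_\gamma\mid\gamma<\lambda\rangle$ of sets of
cardinality less than $\lambda$ which are closed under $F$, contain all ordinals
below $2^{\aleph_0}$, and together cover $G$. The subgroups
$G_\gamma=G\cap M_\gamma$ are balanced in $G$.

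There are only $\nu<\lambda$ functions $d$. Intersecting the sets given by Lemma
\ref{quot}, we get a closed unbounded $C\subseteq\lambda$ such that
$G_{\gamma'}/G_\gamma$ is tame for all $\gamma<\gamma'$ in $C$. The group
$G_{\min C}$ is tame by Lemma \ref{sub}. All these groups have cardinality less
than $\lambda$, so they have good chains. By (ii), the chain for $G_{\min C}$,
followed by the preimages of the chains for the successive factors along $C$,
is a good chain for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $G$ be a $B_1$-group, and let $\langle H_\alpha\rangle$ be the chain from part
(a). Its factors have cardinality less than $\aleph_\omega$. By Theorem
\ref{known}(a) and (b), each factor has an $\aleph_0$-prebalanced chain. We show
that the preimages of these chains form an $\aleph_0$-prebalanced chain for $G$.
Theorem \ref{known}(a) then gives $\Bext^2(G,T)=0$ for all torsion $T$, and $G$
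is a $B_2$-group by Theorem \ref{known}(c).

So let $H=H_\alpha$ and $H'=H_{\alpha+1}$, and let $K/H$ be
$\aleph_0$-prebalanced in $H'/H$. Fix $y\in G\setminus K$. Since $H'$ is balanced,
there is $y'\in H'$ such that $y-y'$ has the characteristic of $y+H'$. For
$u\in H'$ and $l\ge1$ we have $ly-u=l(y-y')+(ly'-u)$ and
$\boldt(ly-u)\le\boldt(y-y')$. Therefore
\begin{equation}\label{meet}
\boldt(ly-u)=\boldt(y-y')\cap\boldt(ly'-u),
\end{equation}
where $0$ is given the largest type.

If $y'\in K$, then $\boldt(y-k)\le\boldt(y-y')$ for all $k\in K$, and we are done.
Otherwise choose $k_0,k_1,\ldots\in K$ whose cosets witness the
$\aleph_0$-prebalancedness of $K/H$ for $y'+H$. Since $H$ is balanced, there are
$k_{l,i}\in k_i+H$ such that $ly'-k_{l,i}$ has the characteristic of its coset
modulo $H$. Every $k\in K$ then has $n$ and $l$ with
$$\boldt(y'-k)\le\boldt(y'-k+H)\le\bigcup_{i\le n}\boldt(ly'-k_{l,i}).$$
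Intersect both sides with $\boldt(y-y')$. By (\ref{meet}) and the distributivity
of the lattice of types,
$\boldt(y-k)\le\bigcup_{i\le n}\boldt(ly-k_{l,i})$. The countably many elements
$k_{l,i}$ show that $K$ is $\aleph_0$-prebalanced in $G$.
\end{proof}

\section{A $B_1$-group which is not a $B_2$-group}
We turn to Theorem \ref{neg}. Let $\mathcal A$ be a family of subsets of a
countably infinite set $D$.

\begin{definition}
A \emph{coherent family} on $\mathcal A$ is a sequence of functions
$\langle c_A\mid A\in\mathcal A\rangle$, with arbitrary values, such that $c_A$ has
domain $A$ and any two functions $c_A,c_B$ agree at almost all points of
$A\cap B$. It is \emph{trivial} if there is a function on $D$ which agrees with
each $c_A$ at almost all points of $A$. We call $\mathcal A$ \emph{rigid} if every
coherent family on it is trivial. We call $\mathcal A$ \emph{countably generated}
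if it has a countable subfamily $\mathcal B$ such that every member of
$\mathcal A$ is covered, up to a finite set, by finitely many members of
$\mathcal B$.
\end{definition}

Coherent families are familiar from the study of the first derived limit
\cite{DSV}. We first turn a rigid family into a group. Identify $D$ with
$\omega$, and let $p_0<p_1<\cdots$ be the primes. In the rational vector space
with basis $\{x_n\mid n<\omega\}\cup\{y_A\mid A\in\mathcal A\}$, let
$G_{\mathcal A}$ be the subgroup generated by the basis and the elements
$$w_{A,n}=\frac{y_A-x_n}{p_n}\qquad(A\in\mathcal A,\ n\in A).$$
This is the group of \cite{SS}, where $\mathcal A$ consists of Cohen reals. The
next proof adapts the algebraic part of the argument given there.

\begin{lemma}\label{rigid}
If $\mathcal A$ is rigid, then $G_{\mathcal A}$ is a $B_1$-group.
\end{lemma}
\begin{proof}
First, the equations $p_nw_{A,n}=y_A-x_n$ are defining relations for
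$G_{\mathcal A}$. Indeed, modulo these equations any word in the generators has
the form $f+\sum a_{A,n}w_{A,n}$, where $0\le a_{A,n}<p_n$ and $f$ is an integral
combination of the basis. If the word is $0$ in $G_{\mathcal A}$, then looking at
the coefficient of $y_A$ we see that $\sum_na_{A,n}/p_n$ is an integer. So all
$a_{A,n}$ vanish, and then so does $f$.

Let $0\to T\to E\to G_{\mathcal A}\to0$ be balanced exact, with $T$ torsion. Choose
preimages $\tilde x_n,\tilde y_A,\tilde w_{A,n}$ of the generators, and put
$$t_{A,n}=\tilde y_A-\tilde x_n-p_n\tilde w_{A,n}\in T,\qquad
c_A(n)=t_{A,n}+p_nT\qquad(n\in A).$$
Recall that an element of $T$ of order prime to $p_n$ lies in $p_nT$.

The family $\langle c_A\rangle$ is coherent. For if $A\ne B$, the sequence splits
over the pure subgroup of rank 1 containing $y_A-y_B$. So there is $t\in T$ with
$\tilde y_A-\tilde y_B+t\in p_nE$ for all $n\in A\cap B$. For almost all these $n$
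we have $t\in p_nT$, and hence $t_{A,n}-t_{B,n}\in p_nE\cap T=p_nT$.

By rigidity there are $t_n\in T$ such that, for every $A$, we have
$t_{A,n}-t_n\in p_nT$ for almost all $n\in A$. Replacing $\tilde x_n$ by
$\tilde x_n+t_n$, we may assume that $t_{A,n}\in p_nT$ for all $n\in A$ outside a
finite set $F_A\subseteq A$. Let $u_A$ be the sum, over $n\in F_A$, of the
$p_n$-primary components of the elements $t_{A,n}$. Replacing $\tilde y_A$ by
$\tilde y_A-u_A$, we get $t_{A,n}\in p_nT$ for all $n\in A$. Finally, changing
$\tilde w_{A,n}$ by an element of $T$, we get $t_{A,n}=0$. The preimages now
satisfy the defining relations, so the sequence splits.
\end{proof}

\begin{lemma}\label{notb2}
If $G_{\mathcal A}$ is a $B_2$-group, then $\mathcal A$ is countably generated.
\end{lemma}
\begin{proof}
A $B_2$-group has an Axiom 3 family of decent subgroups \cite{AH,FM}. We need
only the following consequence. Every countable subset of a $B_2$-group is
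contained in a countable pure subgroup $H$ such that each element of the group
lies in a subgroup $F$ of finite rank for which $H+F$ is pure.

Take such an $H$ in $G_{\mathcal A}$ containing all the $x_n$. There is a countable
$\mathcal B\subseteq\mathcal A$ such that $H$ lies in the rational span of the
$x_n$ and the $y_B$, $B\in\mathcal B$. Let $A\in\mathcal A$, and choose $F$ as above
with $y_A\in F$. The group $H\cap F$ has finite rank. So there are $k<\omega$ and a
finite $\mathcal B_0\subseteq\mathcal B$ such that $H\cap F$ lies in the span of
$\{x_m\mid m<k\}\cup\{y_B\mid B\in\mathcal B_0\}$.

We show that every $n\in A$ with $n\ge k$ belongs to $\bigcup\mathcal B_0$. By
purity $w_{A,n}=h+f$ with $h\in H$ and $f\in F$, so
$$x_n+p_nh=y_A-p_nf\in H\cap F.$$
Let $\ell$ be the linear form which is $1$ at $x_n$ and at every $y_B$ with
$n\in B$, and is $0$ at the other basis vectors. Its values on the generators of
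$G_{\mathcal A}$, and hence on all of $G_{\mathcal A}$, have denominators prime to
$p_n$. If $n\notin\bigcup\mathcal B_0$, then $\ell$ vanishes on $H\cap F$. This
gives $\ell(h)=-1/p_n$, a contradiction.
\end{proof}

For infinite $\mathcal A$ we have $|G_{\mathcal A}|=|\mathcal A|$. So Theorem
\ref{neg} follows from the two lemmas below. The first is related to the
question of when the complement of a point is $C^*$-embedded in
$\beta\omega\setminus\omega$. Such points were obtained from the Proper Forcing
Axiom in \cite{DKM}, and in the Miller model in \cite{Do}. Here a counting
argument takes the place of forcing.

\begin{lemma}
If $\nu\le2^{\aleph_0}$ and $2^{\pp}<2^\nu$, then there is a rigid family of
cardinality $\nu$ which is not countably generated.
\end{lemma}
\begin{proof}
Note that $\nu>\pp\ge\aleph_1$. Let $\mathcal J_0$ be a family of size $\pp$ as in
the definition of $\pp$. Put
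$$D=\{(n,s)\mid n<\omega,\ s\subseteq{}^n2\},$$
and let $\mathcal J$ consist of the sets $\{(n,s)\in D\mid n\in A\}$ for
$A\in\mathcal J_0$. Every infinite subset of $D$ has infinite intersection with
some member of $\mathcal J$.

Fix $X\subseteq{}^\omega2$ of cardinality $\nu$. For $r\in X$ define, as in
Hausdorff's independent family,
$$B_r^1=\{(n,s)\in D\mid r\restriction n\in s\},\qquad B_r^0=D\setminus B_r^1.$$
If $r_1,\dots,r_m$ are distinct, then any intersection
$B_{r_1}^{i_1}\cap\dots\cap B_{r_m}^{i_m}$ contains a point $(n,s)$ for almost
every $n$. So it is not covered, up to a finite set, by finitely many members of
$\mathcal J$. For $\varepsilon:X\to2$ put
$$\mathcal A_\varepsilon=\mathcal J\cup\{B_r^{\varepsilon(r)}\mid r\in X\}.$$
By the preceding remark, no $B_r^{\varepsilon(r)}$ is covered, up to a finite set,
by finitely many other members of $\mathcal A_\varepsilon$. Hence
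$\mathcal A_\varepsilon$ has cardinality $\nu$ and is not countably generated.

Say that a coherent family $c$ on $\mathcal J$ is \emph{trivial on} $B\subseteq D$
if some function on $B$ agrees with each $c_A$ at almost all points of $A\cap B$.
Say that $c$ \emph{spoils} $\varepsilon$ if $c$ is not trivial, but is trivial on
$B_r^{\varepsilon(r)}$ for every $r\in X$. A family which is trivial on both $B_r^0$
and $B_r^1$ is trivial. Therefore each $c$ spoils at most one $\varepsilon$.

A coherent family on $\mathcal J$ takes at most $\pp$ values, and renaming the
values does not change which $\varepsilon$ it spoils. There are at most
$(\pp^{\aleph_0})^{\pp}=2^{\pp}$ coherent families on $\mathcal J$ with values in
$\pp$. As $2^{\pp}<2^\nu$, some $\varepsilon$ is spoiled by no family.

For this $\varepsilon$ the family $\mathcal A_\varepsilon$ is rigid. Let $c$ be a
coherent family on it. The restriction of $c$ to $\mathcal J$ is trivial on each
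$B=B_r^{\varepsilon(r)}$, as witnessed by $c_B$. So this restriction is trivial, as
witnessed by some function $f$ on $D$. For $B\in\mathcal A_\varepsilon$, the set of
points of $B$ at which $c_B$ and $f$ differ has finite intersection with every
member of $\mathcal J$. Hence it is finite, and $c$ is trivial.
\end{proof}

For $f:\omega\to\omega$ let $I_f=\{(n,m)\mid m\le f(n)\}$. By diagonalization, the
family $\mathcal I$ of all these sets is not countably generated.

\begin{lemma}
OCA implies that $\mathcal I$ is rigid.
\end{lemma}
\begin{proof}
We use two consequences of OCA due to Todorcevic \cite[Chapter 8]{To}. First,
any $\aleph_1$ functions from $\omega$ to $\omega$ are eventually dominated by a
single function. Second, every coherent family on $\mathcal I$ with values in
$\omega$ is trivial. (The latter was first obtained from the Proper Forcing
Axiom in \cite{DSV}.)

Let $\langle c_f\rangle$ be a coherent family on $\mathcal I$ with arbitrary values.
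It is enough to find a countable set $C$ such that each $c_f$ takes values in $C$
at almost all points, for then we can change each $c_f$ on a finite set and use
the second fact. If there is no such $C$, choose $f_\alpha$, $\alpha<\omega_1$, so
that $c_{f_\alpha}$ takes values outside
$$C_\alpha=\bigcup_{\xi<\alpha}\operatorname{ran}(c_{f_\xi})$$
at infinitely many points. Let $f$ eventually dominate every $f_\alpha$. Then $c_f$
agrees with $c_{f_\alpha}$ at almost all points of $I_{f_\alpha}$. So the range of
$c_f$ meets $C_{\alpha+1}\setminus C_\alpha$ for every $\alpha<\omega_1$. This is
impossible, since that range is countable.
\end{proof}

\end{document}
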